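\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,tikz}
\usepackage[width=5.8in,height=8.6in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\title{The Lifting Problem for Intersections of Smooth Tropical Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which divisors on the intersection of two smooth tropical plane curves
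come from the intersection of two algebraic lifts. If the curves have no common
vertex, we solve this problem completely, in every characteristic: in suitable
coordinates it becomes a binomial system, and this gives a finite combinatorial
criterion. If common vertices are allowed, we prove that the problem is
universal. Every system of polynomial equations over $\Z$ can be encoded by
$d^2$ distinct points on a smooth tropical curve of degree $d$, which lift if
and only if the system has a solution in the residue field. It follows that the
realizability of smooth tropical curves in $\R^3$ is universal as well.
\end{abstract}

\emph{keywords}: tropical geometry, plane curves, lifting problem, universality

\section{Introduction}

When two tropical plane curves overlap, the projection of the intersection of
two algebraic lifts depends on the lifts. Tabera \cite{Tab08} proved, in any
characteristic, that residually generic lifts give the stable intersection. The
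\emph{lifting problem} asks for all the divisors that appear when the lifts are
arbitrary.

By the work of Osserman, Payne and Rabinoff \cite{OP13,OR13}, each bounded
component of the intersection always receives the stable number of points.
Morrison \cite{Mor15} showed that a liftable divisor differs from the stable one
by the divisor of a function supported on the intersection, and he conjectured
the converse. The converse is false \cite{BL12,LS20}. Len and Satriano
\cite{LS20} computed the dimension of the set of liftable divisors when the two
tropical curves coincide, and they lifted the divisors that move in the expected
dimension when the genus is at most one. Sukenaga \cite{Suk23} gave sufficient
conditions for overlaps along segments whose dual edges form a forest. As far as
we know, no necessary and sufficient condition was available in either setting,
and it was not known whether one could be expected.

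We settle this question for smooth curves. The answer depends on whether common
vertices are allowed.

If there is no common vertex, we determine all liftable divisors over every
algebraically closed valued field (Theorem~\ref{criterion} and
Corollary~\ref{smoothcase}). The position of the points on an overlap is a
complicated function of the coefficients of the lifts. We show that a single
change of coordinates on the space of lifts reduces all these functions to
monomials at once. The resulting criterion involves only the circuits of an
integer matrix and finitely many roots of unity. It resembles Speyer's
well-spacedness condition \cite{Spe14}. The coordinates are a nonarchimedean
form of the Ronkin constants of Passare and Rullg{\aa}rd \cite{PR04}, which also
appear in the local mirror map \cite{GS14}.

If common vertices are allowed, the problem is universal in the spirit of Mn\"ev
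\cite{Mne88}. From any system of polynomial equations with integer coefficients
we construct, in polynomial time, a smooth tropical curve $C$ of some degree $d$
and $d^2$ distinct points on it. These points are the projection of the
intersection of two lifts of $C$ exactly when the system is solvable in the
residue field (Theorem~\ref{universal}). Hence the lifting problem is NP-hard,
and its answer can depend on the characteristic in any way that a system of
equations can. We deduce the same for the problem of realizing a smooth tropical
curve in $\R^3$ (Theorem~\ref{space}). This is the first dimension in which
there are non-realizable curves \cite{Mik06}. Universality was known for other
tropical lifting problems that contain matroid realizability directly: for
two-dimensional fans of unbounded codimension, by Katz and Payne \cite{KP11},
and for divisors of rank two on abstract graphs, by Cartwright \cite{Car15}.

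Section~\ref{notions} fixes the notation. In Section~\ref{flat} we introduce the
new coordinates, and in Section~\ref{nocommon} we solve the problem for curves
without common vertices. Section~\ref{encoding} constructs the curve and the
divisor attached to a system of equations, and Section~\ref{universality} proves
the universality theorems. These two sections do not depend on
Sections~\ref{flat} and~\ref{nocommon}. We close with some remarks in
Section~\ref{remarks}.

\section{Basic Notions}\label{notions}

Let $\K$ be an algebraically closed field with a nontrivial real valuation $v$
and residue field $k$. The characteristics are arbitrary. We scale $v$ so that
the value group contains $\Q$, and so that $v(p)=1$ if $\K$ has characteristic
$0$ and $k$ has characteristic $p$. We fix a multiplicative section
$s\mapsto t^s$ of $v$ and put $T=-v$. We write $\x^n=x^{n_1}y^{n_2}$.

A tropical polynomial $f(w)=\max_n(f_n+n\cdot w)$, with coefficients in the
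value group, defines a curve $C_f\subset\R^2$ and a dual subdivision of its
Newton polygon. The \emph{cell of $w$} is the convex hull of the exponents where
the maximum $f(w)$ is attained. A vertex of $C_f$ is \emph{smooth} if its cell
is a triangle of area $1/2$. The curve is smooth if it has vertices and all of
them are smooth. It has degree $d$ if its Newton polygon is $d\Delta$, where
$\Delta$ is the standard triangle. Lengths along edges are lattice lengths.

A \emph{lift} of $f$ is a Laurent polynomial $\tf=\sum a_n\x^n$ with
$\max_n(T(a_n)+n\cdot w)=f(w)$ for all $w$. Its \emph{local polynomial} at $w$
is $\sum a_nt^{f(w)-n\cdot w}\x^n$, where $n$ runs over the lattice points of
the cell of $w$. The reduction of the local polynomial to $k$ is the
\emph{residual polynomial} $\tf_w$.

\begin{definition}
If $\tf$ and $\tg$ have finitely many common zeros in $(\K^*)^2$, we denote by
$T(\tf\cap\tg)$ the sum of their images under $T$, counted with intersection
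multiplicities. A divisor $D$ is \emph{liftable} for $(C_f,C_g)$ if
$D=T(\tf\cap\tg)$ for some lifts $\tf$, $\tg$ of $f$, $g$.
\end{definition}

We only consider divisors with coordinates in the value group. The liftability
of a given $D$ is a first order statement. By Robinson's model completeness
theorem \cite{Rob56}, it does not change when $\K$ is replaced by an
algebraically closed valued extension. So, in the proofs, we assume that $\K$ is
complete with value group $\R$.

For a continuous piecewise affine function $\psi$ on a tropical curve, let
$\dv\psi$ be the divisor whose coefficient at $w$ is the sum of the outgoing
slopes of $\psi$ at $w$. If $C_f$ is smooth, every residual curve
$\{\tf_w=0\}$ is reduced, irreducible and rational, with one puncture for each
direction of $C_f$ at $w$. Thus $C_f$ is an isometric copy of a skeleton of
$\{\tf=0\}$ \cite{BPR16}. The slope formula \cite[Theorem 5.15]{BPR13} on this
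skeleton reads as follows.

\begin{lemma}\label{slopes}
Let $C_f$ be smooth, and let $\tf$, $\tg$ be lifts of $f$, $g$ such that $\tf$
does not divide $\tg$. There is a continuous piecewise affine function
$\psi_{\tg}$ on $C_f$, with integer slopes, with the following properties.
\begin{enumerate}
\item[(a)] $T(\tg)=\psi_{\tg}(w)$ at all points of $\{\tf=0\}$ over $w$ outside
finitely many residue classes.
\item[(b)] $\dv\psi_{\tg}=T(\tf\cap\tg)$.
\item[(c)] The \emph{defect} $g-\psi_{\tg}$ is nonnegative. It is positive at
$w$ if and only if $\tf_w$ divides $\tg_w$.
\item[(d)] If the defect vanishes at $w$, its outgoing slope in a direction $e$
is the order of $\x^{-n}\tg_w$ at the corresponding puncture of $\{\tf_w=0\}$.
Here $n$ is any exponent of $\tg_w$ that maximizes $n\cdot e$.
\end{enumerate}
\end{lemma}

\section{Flat Coordinates}\label{flat}

In characteristic zero, our coordinates are obtained by exponentiating the
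constant term of $\log\tf$. We first give a substitute for this operation that
works in every characteristic.

Put $\|\sum c_n\x^n\|_w=\max_n\exp(T(c_n)+n\cdot w)$. For a nonempty finite set
$\Omega\subset\R^2$, complete the ring of Laurent polynomials for the norm
$\max_{w\in\Omega}\|\cdot\|_w$, and let $\mathcal G_\Omega$ be the group of
series $u$ with $\|u-1\|<1$.

\begin{lemma}\label{factor}
Fix a total order on the group $\Z^2$. Each $u\in\mathcal G_\Omega$ factors
uniquely in $\mathcal G_\Omega$ as $u=u_-u_0u_+$, where $u_0$ is a constant,
$u_--1$ has only negative exponents and $u_+-1$ has only positive exponents. If
$u=1+\varphi_-+\varphi_0+\varphi_+$ is the additive decomposition, then
\[\|u_*-1-\varphi_*\|\le\|u-1\|^2\qquad\text{for }*\in\{-,0,+\}.\]
The map $\gamma(u)=u_0$ is a homomorphism with $\|\gamma(u)-1\|\le\|u-1\|$. It
does not depend on the order, and it does not change if $\Omega$ is replaced by
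a subset.
\end{lemma}

\begin{proof}
The three kinds of factors form closed subgroups. The quotient of $u$ by
$(1+\varphi_-)(1+\varphi_0)(1+\varphi_+)$ is within $\|u-1\|^2$ of $1$.
Iteration gives the factorization and the estimate. If $u_-u_0u_+=1$, comparing
exponents in $u_0u_+=u_-^{-1}$ shows that every factor is $1$. This proves
uniqueness. The same iteration shows that the constants and the binomials
$1+c\x^n$, $n\ne0$, generate a dense subgroup. For every order, $\gamma$ fixes
the former and sends the latter to $1$.
\end{proof}

\begin{definition}
Let $\tf=\sum a_n\x^n$ be a lift of $f$ and let $m$ be a vertex of the
subdivision. The \emph{flat coordinate} of $\tf$ at $m$ is
\[A_m=a_m\,\gamma\big(\tf/(a_m\x^m)\big),\]
computed at any point $w$ whose cell is $\{m\}$.
\end{definition}

By Lemma~\ref{factor}, $A_m$ does not depend on $w$, and $T(A_m)=f_m$.

\begin{lemma}\label{onto}
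Every family $(A_m)$ with $T(A_m)=f_m$ is the family of flat coordinates of a
lift of $f$.
\end{lemma}

\begin{proof}
Consider the lifts supported on the vertices of the subdivision. They form a
complete metric space for the distance $\max_m\|a_m/a'_m-1\|$. Choose a point
$w_m$ with cell $\{m\}$ for each $m$. There is $\kappa<1$ such that every
nonconstant term of $\tf/(a_m\x^m)$ has norm at most $\kappa$ at $w_m$. By
Lemma~\ref{factor}, the map
$(a_m)\mapsto\big(A_m/\gamma(\tf/(a_m\x^m))\big)$ contracts distances by the
factor $\kappa$. Its fixed point is the required lift.
\end{proof}

\begin{definition}
A \emph{simple overlap} of $C_f$ and $C_g$ is a connected component $\sigma$ of
$C_f\cap C_g$ with the following properties. It is a segment or a half-line, of
length $\ell_\sigma\in(0,\infty]$. It lies in an edge of weight one of each
curve. Each of its endpoints is a smooth vertex of one curve and is not a vertex
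of the other.
\end{definition}

Let $[m,m']$ and $[n,n']$ be the edges dual to $\sigma$ in the subdivisions of
$f$ and $g$, ordered so that $m'-m=n'-n$. If $A$ and $B$ are the flat
coordinates of two lifts, we put
\[\rho_\sigma=\frac{A_mB_{n'}}{A_{m'}B_n}.\]
This element has valuation zero, because the two tropical edges lie on the same
line. The symmetric position of the intersection points on a simple overlap is
known \cite{BL12,Mor15,Suk23}. The new part of the next statement is the exact
formula for their distance to the endpoints.

\begin{proposition}\label{depth}
Let $\delta_\sigma=\min\{v(\rho_\sigma-1),\ell_\sigma/2\}$. The part of
$T(\tf\cap\tg)$ on $\sigma$ has one point for each endpoint of $\sigma$, at
distance $\delta_\sigma$ from that endpoint. If $\delta_\sigma=\infty$, it is
empty.
\end{proposition}

We call $\delta_\sigma$ the \emph{depth} of the pair of lifts at $\sigma$.

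\begin{proof}
After a monomial change of coordinates, $m'-m=(1,0)$ and $\sigma$ is the part
$s_0\le s\le s_1$ of the line $\{(0,s)\}$. One of $s_0,s_1$ may be infinite.
Dividing by a term, we write $\tf=x+a+\varphi$ with $v(a)=0$. Let $(s_-,s_+)$ be
the open edge of $C_f$ along $\sigma$. For $s$ in this interval we have
$\|\varphi\|_{(0,s)}<1$.

The iteration $\alpha\mapsto-a-\varphi(\alpha,y)$, started at $-a$, converges
for all these $s$ to a Laurent series $\alpha(y)$ with $\|\alpha+a\|<1$ and
$\tf(\alpha,y)=0$. Hence
\[\tf=(x-\alpha)u,\qquad
u=1+\frac{\varphi(x,y)-\varphi(\alpha,y)}{x-\alpha}.\]
The series $u$ has finitely many powers of $x$, and $\|u-1\|_{(0,s)}<1$. So $u$
has no zeros over the open edge, and $u\in\mathcal G_\Omega$ for
$\Omega=\{(r,s),(-r,s)\}$ with $r>0$ small. At these two points we have,
respectively,
\[\tf/x=(1-\alpha/x)\,u,\qquad \tf/a=(-\alpha/a)(1-x/\alpha)\,u.\]
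The lexicographic order shows that $\gamma(1-\alpha/x)=\gamma(1-x/\alpha)=1$.
Therefore $A_m/A_{m'}=a\,\gamma(-\alpha/a)$. By Lemma~\ref{factor},
\[\alpha=-\frac{A_m}{A_{m'}}\,\alpha_-\alpha_+,\]
where $\alpha_+-1$ has only positive powers of $y$ and $\alpha_--1$ has only
negative ones.

Write $\alpha_+=1+\sum_{j>0}c_jy^j$. Since $\|\alpha_+-1\|<1$ on the whole open
edge, $T(c_j)\le-js_+$. Suppose that $(0,s_+)$ is a smooth vertex. For $s$ close
to $s_+$, the polynomial $\varphi$ has a unique largest term. It has the form
$bx^iy$ with $T(b)=-s_+$. Then $-\alpha/a=1+b'y+(\text{terms of smaller norm})$
with $T(b')=-s_+$. The estimate of Lemma~\ref{factor} gives $T(c_1)=-s_+$. The
analogous statements hold for $\alpha_-$.

Define $\beta$ and $\beta_\pm$ from $\tg$ in the same way. The intersection
points over the interior of $\sigma$ are the zeros of $\alpha-\beta$, with
multiplicities. These are the zeros of
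\[H=\rho_\sigma\frac{\alpha_+}{\beta_+}-\frac{\beta_-}{\alpha_-}
=(\rho_\sigma-1)+\sum_{j\ne0}h_jy^j.\]
We have $T(h_j)\le-js_1$ for $j>0$ and $T(h_j)\le-js_0$ for $j<0$. Equality
holds for $j=\pm1$, because exactly one of the two edges stops at each endpoint
of $\sigma$. Thus, for $s_0<s<s_1$,
\[\log\|H\|_{(0,s)}=\max\{-v(\rho_\sigma-1),\ s-s_1,\ s_0-s\}.\]
The number of zeros of $H$ with $T(y)=s$ is the change of slope of this function
at $s$. This gives the stated points if $\delta_\sigma>0$, and no points if
$\delta_\sigma=0$.

At an endpoint, the two residual polynomials have the form
$x+\bar a+\bar bx^iy^{\pm1}$ and $x+\bar a'$, where $\bar a/\bar a'$ is the
residue of $\rho_\sigma^{\pm1}$. If $\delta_\sigma>0$, they have no common zero
in $(k^*)^2$. If $\delta_\sigma=0$, they have exactly one, which is simple, and
Hensel's lemma lifts it to one simple intersection point.
\end{proof}

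\section{Curves without Common Vertices}\label{nocommon}

Let $\Sigma$ be a set of simple overlaps of $C_f$ and $C_g$. We now determine
which vectors $(\delta_\sigma)_{\sigma\in\Sigma}$ occur as depths.

\begin{definition}
A \emph{double cycle} is a vector $c\in\Z^\Sigma$ such that both
$\sum c_\sigma[m_\sigma,m'_\sigma]$ and $\sum c_\sigma[n_\sigma,n'_\sigma]$ are
cycles, in the subdivisions of $f$ and $g$ respectively. A \emph{circuit} is a
nonzero double cycle of minimal support.
\end{definition}

Let $U$ be the group of elements of valuation zero. The double cycles define the
following equations on $U^\Sigma$:
\begin{equation}\label{binomial}
\prod_{\sigma\in\Sigma}\rho_\sigma^{c_\sigma}=1
\qquad\text{for every double cycle }c.
\end{equation}

We need to know how powers act on $v(u-1)$. Put
$U_\delta=\{u\in U: v(u-1)\ge\delta\}$ and define $U_{>\delta}$ similarly. For
an integer $c\ne0$ and $\delta\in[0,\infty]$, let
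\[[c]\delta=\sum_{\zeta^c=1}\min\{\delta,v(\zeta-1)\},\]
where the roots are counted with multiplicity. This is the generic value of
$v(u^c-1)=\sum_\zeta v(u-\zeta)$ on $U_\delta$. If $c$ is invertible in $k$,
then $[c]\delta=\delta$. If $k$ has characteristic $p$, then
$[p]\delta=\min\{p\delta,\delta+v(p)\}$. Each $[c]$ is an increasing bijection
of $[0,\infty]$ and $[cc']=[c][c']$, so $[q]$ is defined for every $q\in\Q^*$.
The formula for $v(u^c-1)$ gives two facts.
\begin{enumerate}
\item[(P1)] The $c$-th power maps $U_\delta$ into $U_{[c]\delta}$. For finite
$\delta$, the induced map
$U_\delta/U_{>\delta}\to U_{[c]\delta}/U_{>[c]\delta}$ has finite kernel.
\item[(P2)] If $v(u-\zeta)\le v(\zeta-1)$ for every root of unity $\zeta$, then
$v(u^c-1)=[c]\,v(u-1)$.
\end{enumerate}

\begin{lemma}\label{retraction}
Let $\mu\subset U$ be the group of roots of unity. There is a homomorphism
$r:U\to\mu$ that is the identity on $\mu$ and satisfies
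$r(U_\delta)\subseteq U_\delta$ for all $\delta$.
\end{lemma}

\begin{proof}
The group $U_{>0}$ is divisible, so $U\cong k^*\times U_{>0}$. On $k^*$ take any
retraction onto its torsion subgroup, which is also divisible. In equal
characteristic, put $r=1$ on $U_{>0}$.

In mixed characteristic, a primitive $p^j$-th root of unity $\zeta$ has
$v(\zeta-1)=\eta_j=p^{1-j}/(p-1)$. Let $H_j=U_{>\eta_{j+1}}$ for $j\ge0$. These
groups exhaust $U_{>0}$, we have $H_j\cap\mu=\mu_{p^j}$, and $H_j/H_0$ is killed
by $p^j$. Put $r=1$ on $H_0$. Having defined $r$ on $H_{j-1}$, extend it by the
identity on $\mu_{p^j}$. Then extend it to a map $H_j\to\mu_{p^j}$, using that
$\mu_{p^j}$ is an injective $\Z/p^j$-module. For $u\in H_j\setminus H_{j-1}$ we
get $v(u-1)\le\eta_j\le v(r(u)-1)$.
\end{proof}

\begin{definition}
Let $0\le\delta_\sigma\le\ell_\sigma/2$ be given for $\sigma\in\Sigma$, each one
infinite or in the value group. We call $\sigma$ \emph{obstructed} if
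$\delta_\sigma<\ell_\sigma/2$ and there is a circuit $c$ with $c_\sigma\ne0$
such that $[c_\sigma]\delta_\sigma<[c_\tau]\delta_\tau$ for every other $\tau$
in its support.
\end{definition}

\begin{theorem}\label{criterion}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] There are lifts of $f$ and $g$ with depth $\delta_\sigma$ at every
$\sigma\in\Sigma$.
\item[(ii)] System \eqref{binomial} has a solution $\rho\in U^\Sigma$ with
$\min\{v(\rho_\sigma-1),\ell_\sigma/2\}=\delta_\sigma$ for all $\sigma$.
\item[(iii)] System \eqref{binomial} has a solution $\zeta$ in roots of unity
with $v(\zeta_\sigma-1)\ge\delta_\sigma$ for all $\sigma$, and with equality for
all obstructed $\sigma$.
\end{enumerate}
In particular, they hold if no overlap is obstructed.
\end{theorem}

\begin{proof}
By Lemma~\ref{onto}, the normalized flat coordinates $A_mt^{f_m}$ and
$B_nt^{g_n}$ are arbitrary elements of $U$. The monomial map that sends them to
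$(\rho_\sigma)$ is dual to a boundary map whose kernel is the lattice of double
cycles. As $U$ is divisible, its image is the set of solutions of
\eqref{binomial}. So (i) and (ii) are equivalent by Proposition~\ref{depth}.

Let $Z$ be the group of solutions of \eqref{binomial} in
$\prod U_{\delta_\sigma}$. Assume (ii), and put $\zeta=r(\rho)$ and
$u=\rho/\zeta$. Both lie in $Z$. For every $\omega\in\mu$ we have
$r(u_\sigma/\omega)=\omega^{-1}$, so $v(u_\sigma-\omega)\le v(\omega-1)$. If
$\sigma$ is obstructed by $c$, then (P1) and (P2) give
\[[c_\sigma]\,v(u_\sigma-1)=v(u_\sigma^{c_\sigma}-1)
\ge\min_{\tau\ne\sigma,\ c_\tau\neq0}[c_\tau]\delta_\tau
>[c_\sigma]\delta_\sigma.\]
Hence $v(u_\sigma-1)>\delta_\sigma$ and $v(\zeta_\sigma-1)=\delta_\sigma$. This
is (iii).

For the converse, consider the projections
$\pi_\sigma:Z\to U_{\delta_\sigma}/U_{>\delta_\sigma}$ for those $\sigma$ with
$\delta_\sigma<\ell_\sigma/2$. We look for an element on which all of them are
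nontrivial. If $\sigma$ is obstructed, the image of $\pi_\sigma$ is finite by
(P1). We claim that it is infinite otherwise.

Let $R=\Z_{(p)}$ if $k$ has characteristic $p$, and $R=\Q$ if it has
characteristic $0$. Let $b_\tau$ be the class of the basis vector $\tau$ in the
quotient of $\Q^\Sigma$ by the span of the double cycles. For $\tau\ne\sigma$,
the set
\[J_\tau=\{0\}\cup\{q\in\Q^*:[q]\delta_\tau>\delta_\sigma\}\]
is an $R$-submodule of $\Q$. Put $N=\sum_{\tau\ne\sigma}J_\tau b_\tau$.

Suppose that $b_\sigma=\sum q_\tau b_\tau$ with $0\ne q_\tau\in J_\tau$. A
finite generating set of a torsion free $R$-module contains a basis, so we may
assume that the $b_\tau$ in this sum are independent. Clearing denominators
gives a circuit that obstructs $\sigma$. So, if $\sigma$ is not obstructed, then
$b_\sigma\notin N$.

The module $N$ is the sum of a vector subspace and a free $R$-module. In
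suitable coordinates it is a product of copies of $0$, $R$ and $\Q$. Rescaling
one of these coordinates, we find a linear form $\lambda$ with
$\lambda(b_\sigma)=1$ and $1\notin\lambda(N)$. If
$\lambda_\tau=\lambda(b_\tau)\ne0$ and $\tau\neq\sigma$, then
$1/\lambda_\tau\notin J_\tau$, that is,
$[\lambda_\tau]\delta_\sigma\ge\delta_\tau$. Let $a$ be a common denominator of
the $\lambda_\tau$. For every $u\in U_{[1/a]\delta_\sigma}$, the vector
$(u^{a\lambda_\tau})_\tau$ lies in $Z$. Its $\sigma$-coordinate $u^a$ takes
infinitely many values modulo $U_{>\delta_\sigma}$, by (P1) and because $k$ is
infinite. This proves the claim.

Now assume (iii). Let $Z'$ be the intersection of the kernels of the
$\pi_\sigma$ with $\sigma$ obstructed. It has finite index in $Z$. For each of
the remaining projections, the set $\{z\in Z':\pi_\sigma(\zeta z)=1\}$ is empty
or is a coset of a subgroup of infinite index. A group is never a finite union
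of such cosets \cite{Neu54}. So some $\zeta z$ satisfies (ii).
\end{proof}

Condition (iii) is a finite test. If $\delta_\sigma>0$, only finitely many roots
of unity lie in $U_{\delta_\sigma}$. If $\delta_\sigma=0$ and $\sigma$ is
obstructed, the other members of its circuit have positive depth, so there are
again finitely many choices for $\zeta_\sigma$. The remaining coordinates are
unrestricted. Since $\mu$ is divisible, they are eliminated by keeping only the
double cycles that vanish on them.

\begin{corollary}\label{smoothcase}
Let $C_f$ and $C_g$ be smooth curves without common vertices. A divisor is
liftable if and only if it is the sum of the isolated intersection points, with
their stable multiplicities, and of the points prescribed by
Proposition~\ref{depth} for a vector of depths that satisfies condition (iii).
Here $\Sigma$ is the set of all overlaps.
\end{corollary}

\begin{proof}
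At most one edge of a smooth vertex lies on a given line. So every component of
$C_f\cap C_g$ is an isolated point or a simple overlap. For any lifts, the
number of intersection points over an isolated point is its stable multiplicity
\cite[Corollary 6.13]{OR13}. Now apply Proposition~\ref{depth} and
Theorem~\ref{criterion}.
\end{proof}

Suppose, for instance, that $k$ has characteristic zero and that all depths are
positive. Then the divisor lifts if and only if, on each circuit, the smallest
depth is attained twice or is attained at an overlap with
$\delta_\sigma=\ell_\sigma/2$. If $\K$ has characteristic $p$, the same holds
with the minimum of the numbers
$p^{\operatorname{ord}_p(c_\sigma)}\delta_\sigma$.

\begin{example}
Let $f=\max\{w_1,w_2,-w_1-w_2,1\}$ and $g=\max\{w_1,w_2,-w_1-w_2,2\}$. The
curves meet along the three rays of $C_g$. The boundary of the Newton triangle
gives the only circuit, up to multiples. Any choice of one point on each ray
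satisfies Morrison's condition. It is liftable if and only if the minimum of the
three depths is attained at least twice.
\end{example}

\section{Encoding a System of Equations}\label{encoding}

We now attach a smooth curve $C$ and a divisor $D$ to a system of equations. The
system is first drawn as an auxiliary tropical curve $C'$. The curve $C$ will be
a fine honeycomb that overlaps $C'$ at chosen places. The divisor $D$ will force
any equation that cuts it out to be, modulo the equation of $C$, a lift of $C'$
in the relevant region. It will also force cancellations along the overlaps, and
these will express the system.

\subsection*{A normal form}

A \emph{wiring} consists of a finite set of \emph{wires} $W$, each with a
direction $i\in\{1,2,3\}$ and a nonzero unknown $u_W$. The wires are partitioned
into
\begin{itemize}
\item \emph{plain wires} $W$, with the equation $u_W=1$;
\item \emph{free pairs} $(W,W')$ of different directions, with $u_Wu_{W'}=1$;
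\item \emph{sum pairs} $(M,L)$ of directions $1$ and $2$, with $u_M(1+u_L)=1$.
\end{itemize}
In addition, there is a list of \emph{triples} $(W_1,W_2,W_3)$ of directions
$1,2,3$, each with the equation $u_{W_1}u_{W_2}u_{W_3}=1$. A wire may belong to
many triples.

\begin{lemma}\label{normal}
From a finite system $S$ of polynomial equations over $\Z$ one can construct, in
polynomial time, a wiring that is solvable over the same infinite fields as $S$.
\end{lemma}

\begin{proof}
With new unknowns, reduce $S$ to equations $X_i=1$, $X_i+X_j=X_l$ and
$X_iX_j=X_l$. Write each $X_i$ as a sum of two nonzero unknowns and expand. Add
one more unknown as the first summand on both sides of each equation. Over an
infinite field it can be chosen so that no partial sum vanishes. Naming all
monomials and partial sums, we are left with equations $a=1$, $ab=c$ and $a+b=c$
in nonzero unknowns. The last one is equivalent to $uc=a$, $u'a=b$,
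$u(1+u')=1$, and we use a sum pair for $(u,u')$.

Every other unknown gets a wire in a free pair whose partner is not used again.
A triple containing a plain wire says that two wires of different directions
have inverse unknowns. By repeating this, we get a copy of any unknown, or of
its inverse, in any direction. Now $ab=c$ and $a=1$ can be written as triples.
\end{proof}

\subsection*{The auxiliary curve}

Let $e_1=(-1,0)$, $e_2=(0,-1)$, $e_3=(1,1)$. We use the Euclidean metric in
which these are unit vectors. Let $z_1=y$, $z_2=1/x$, $z_3=x/y$, and let
$\xi_1=w_2$, $\xi_2=-w_1$, $\xi_3=w_1-w_2$ be their tropicalizations. The lines
parallel to $e_i$ are the level sets of $\xi_i$, and $\xi_1+\xi_2+\xi_3=0$.
Given a wiring, we draw the following figure with generic rational parameters.

\begin{enumerate}
\item Each wire of direction $i$ is a line parallel to $e_i$. Let $\mathcal B$
be an open disc that contains all the crossings of wires.
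\item For a sum pair $(M,L)$ crossing at $P$, choose points $Q^+$ and $Q^-$ of
$M$ close to $P$, on the sides $e_1$ and $-e_1$. Draw rays from $Q^+$ in the
directions $-e_2,-e_3$, and from $Q^-$ in the directions $e_2,e_3$.
\item For a triple of wires $\xi_i=o_i$, put $o=o_1+o_2+o_3$ and choose a large
number $R$. Draw the six lines that bound the hexagon
\[o_i-o-R\le\xi_i\le o_i+R,\qquad i=1,2,3.\]
This hexagon contains $\mathcal B$. Each of the three wires passes through two
opposite corners and bisects their angles.
\item Cut every unbounded end of direction $-e_i$ at a distant point. Attach
there two rays of directions $e_j$, $j\ne i$.
\end{enumerate}

For generic parameters, distinct parallel pieces lie on distinct lines, and
three pieces meet only at the corners, at the points $Q^\pm$ and at the cut
points. Indeed, three lines of different directions are concurrent when their
levels add up to zero. If this holds identically, the most recently introduced
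parameter must cancel. Then two of the lines were drawn together and meet at one
of the listed points. We also arrange that no other piece crosses a segment
$[Q^-,Q^+]$, apart from $L$ and its own four rays. For this it suffices to take
the $Q^\pm$ close enough to $P$ and the cuts far enough away.

Dilate the figure so that its singular points are very far from each other. Then
make two kinds of bounded changes, shown in Figure~\ref{gadgets}. A piece that
is moved carries with it the rays attached in step 4.

\begin{enumerate}
\item[5.] Let $V$ be a corner, and let $e=\pm e_i$ be the outward direction of
its wire. Detach the two half-lines that prolong the sides beyond $V$ and
translate them by $3e$. Add the segment $[V,V+3e]$, which we call a \emph{leg}.
The leg and the wire together form an edge of weight two.
\item[6.] For each sum pair, add a copy of $[Q^-,Q^+]$ translated by $e_2/2$,
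and move the four rays to the ends of this copy. The copy crosses $L$ at
$P'=P+e_2/2$, and two of the rays now cross $M$.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(0.72cm,0cm)},y={(-0.36cm,0.624cm)}]
\draw[line width=5pt,gray!45] (-0.5,0)--(0.5,0) (2.5,0)--(3.5,0);
\draw (-1.8,0)--(4.8,0);
\draw (0,1.8)--(0,0)--(-1.8,-1.8);
\draw (4.8,1.8)--(3,0)--(3,-1.8);
\draw[double] (0,0)--(3,0);
\node at (0,-0.6) {\small $V$};
\node at (1.7,0.45) {\small $2$};
\end{tikzpicture}
\qquad
\begin{tikzpicture}[x={(0.85cm,0cm)},y={(-0.425cm,0.736cm)}]
\draw[line width=5pt,gray!45] (1,0)--(0,0)--(0,1)
 (1.5,0)--(2.5,0) (-3,0)--(-2,0);
\draw (-3.6,0)--(3.4,0) node[right] {\small $M$};
\draw (0,-1.5)--(0,1.7) node[right] {\small $L$};
\draw (-2,0.5)--(2,0.5);
\draw (3,1.5)--(2,0.5)--(2,-1.2);
\draw (-2,1.5)--(-2,0.5)--(-3.7,-1.2);
\node at (-0.5,-0.45) {\small $P$};
\node at (0.55,0.9) {\small $P'$};
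\end{tikzpicture}
\caption{The curve $C'$ at a corner and at a sum pair, with $e_1$ pointing to
the right. The marked edges of $C$ are shaded.}\label{gadgets}
\end{figure}

The result is balanced and all its rays have directions $e_1,e_2,e_3$. So it is
a tropical curve $C'$ of some degree $d'$. Its cells are triangles of area
$1/2$, parallelograms of area $1$ and trapezoids. The parallelograms are dual to
the crossings, which we call \emph{nodes}. The trapezoids are dual to the ends
of the legs. Every lattice point of $d'\Delta$ is either a vertex of the
subdivision or the midpoint of an edge dual to a leg. Let $g'$ be a tropical
polynomial of $C'$, in which the coefficient of such a midpoint is the average
of those of the two ends. A node is \emph{ordinary} if it is not a point $P$ or
$P'$ and is not the crossing of a free pair.

\subsection*{The honeycomb}

The function $-(n_1^2+n_1n_2+n_2^2)$ on $\Z^2$ defines the regular hexagonal
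tiling $\mathcal H$, with edges of length $1$ parallel to the $e_i$.

\begin{lemma}\label{honeycomb}
There is an absolute constant $N$ with the following property. Let $q_j$ be
finitely many points at mutual distances at least $N$, and let $\mathcal H_j$ be
translates of $\mathcal H$. Then some function on $\Z^2$ induces the same
triangulation as the one above, and defines a tiling with edge lengths in
$[0.9,1.1]$ that agrees with $\mathcal H_j$ within distance $10$ of each $q_j$.
\end{lemma}

\begin{proof}
By periodicity, $\mathcal H_j=\mathcal H+\tau_j$ with $\|\tau_j\|\le1$. Let
$n^j$ be the exponent of a hexagon of $\mathcal H_j$ that contains $q_j$. Fix a
compactly supported $C^2$ function $\chi$, equal to $1$ near $0$, and put
\[f_n=-(n_1^2+n_1n_2+n_2^2)
-\sum_j\chi\Big(\frac{n-n^j}{N_0}\Big)\,(n-n^j)\cdot\tau_j.\]
If $N$ is large compared with $N_0$, the summands have disjoint supports and
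their second differences are $O(1/N_0)$. The edge lengths are second differences
of $f_n$, and their positivity characterizes the triangulation. Near $n^j$, the
function $f_n$ agrees with a function that defines $\mathcal H_j$. So a large
$N_0$ suffices.
\end{proof}

We apply the lemma with $\chi$ piecewise polynomial over $\Q$. We choose the
translates so that the tiling contains the following \emph{marked edges}.
\begin{itemize}
\item At each ordinary node, an edge centered at the node along one of the two
branches. At the two nodes on $M$ created in step 6, we take the branch $M$.
\item At each corner $V$, the two edges along the wire centered at $V$ and at
$V+3e$. Between them, the wire is a diagonal of a hexagon of the tiling.
\item At each point $P$, the edges $E_1=[P,P+e_1]$ and $E_2=[P,P+e_2]$. So $P$
is a vertex of the tiling, and $P'$ is interior to $E_2$.
\end{itemize}
A \emph{block} is the set of the three exponents dual to a point $P$, or the set
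of the two exponents dual to a marked edge of one of the first two kinds. The
blocks are pairwise disjoint.

Let $\mathcal B'$ be a disc that contains all vertices of $C'$ with a wide
margin. Restrict the exponents to a translate of $d\Delta$, with $d>d'$ so large
that the bounded hexagons cover $\mathcal B'$, and shift them to $d\Delta$.
Finally, add to the coefficients a very small rational perturbation that is
constant on each block and otherwise generic. Call the result $f$, and let
$C=C_f$.

The curve $C$ is smooth. The points $P$ have not moved, and the marked edges
remain on their lines. An edge whose two exponents are not in one block has
moved generically, and so has a vertex with no two exponents in one block. The
third edge at $P$ meets $C'$ only at $P$. Consequently, \emph{outside the marked
edges, $C$ meets $C'$ only in transversal crossings, at interior points of edges
of weight one}.

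\subsection*{The divisor}

We first extend $g'$ to degree $d$. The curve $C$ has $d$ rays of direction
$e_3$, on lines $\xi_3=s_0<\dots<s_{d-1}$. Choose numbers $c_i$ such that the
term $i$ is the only maximal term of $\max_{0\le i<d}(c_i+is)$ at $s=s_i$. Put
\[F_j=\max_{0\le i\le j}\big(c_i+iw_1+(j-i)w_2\big)\quad(j<d),
\qquad F_d=w_1+F_{d-1},\]
\[g=\max\{g',\ F_{d'+1}-N_{d'+1},\ \dots,\ F_d-N_d\}.\]
The constants $N_j$ are chosen successively and large. Then the new terms are
strictly smaller than $g'$ on $\mathcal B'$, and also on $C$ except far out on
the rays of direction $e_3$. On each of these rays, the slope of $g$ rises from
$d'$ to $d$ in $d-d'$ separate unit steps. The support $I$ of $g$ consists of
all lattice points of $d\Delta$ except $(0,d)$.

\begin{lemma}\label{witness}
If $n\in I$ is not the midpoint of an edge dual to a leg, there is a point
$w_n\in C$ at which $n$ is the only maximal term of $g$.
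\end{lemma}

\begin{proof}
If $n$ has degree greater than $d'$, there is such a point on a ray of direction
$e_3$, by the choice of the $c_i$. Otherwise, $n$ corresponds to a region of the
complement of $C'$. The only short edges of $C'$ were created in steps 5 and 6,
and they are pairwise disjoint. So the region has a long side, and it contains a
long segment inside $\mathcal B'$. The hexagons of $C$ have diameter less than
$4$, so this segment meets $C$.
\end{proof}

A \emph{break point} is an end of a marked edge, or a vertex of $C'$ on a marked
edge. Choose a rational number $0<\eps<1/100$ with the following property.
Within distance $4\eps$ of any break point $w$, the terms of $f$ and of $g$ that
are not maximal at $w$ stay more than $4\eps$ below the respective maximum.

For a segment $E$, let $\theta_{E,\delta}$ be the function on $E$ given by the
minimum of $\delta$ and the distance to the ends of $E$. We extend it by zero.
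Define a function $h$ on $C$, vanishing outside the marked edges, as follows.
\begin{itemize}
\item On the marked edge $E$ of an ordinary node, $h=\theta_{E,2\eps}$.
\item On a marked edge $E$ of a corner, $h=\theta_{E,2\eps}+\theta_{E',\eps}$,
where $E'$ is the part of $E$ on the leg.
\item On $E_1$, $h=\min\{2s,\ s+\eps,\ 3\eps,\ s'\}$, where $s$ and $s'$ are the
distances to $P$ and to the other end.
\item On $E_2$, $h=\theta_{E',\eps}$, where $E'$ is the part of $E_2$ beyond
$P'$.
\end{itemize}
We put
\[\psi=g|_C-h,\qquad D=\dv\psi.\]

\begin{lemma}\label{reduced}
The divisor $D$ is a sum of $d^2$ distinct points, none of which is a vertex of
$C$. It is linearly equivalent to the stable self-intersection of $C$.
\end{lemma}

\begin{proof}
Outside the marked edges, each crossing with $C'$ and each step on a ray gives
one simple point, since any two of the $e_i$ form a basis of $\Z^2$.

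At an end of a marked edge, $\dv(g|_C)$ has coefficient $2$ if the end is a
point $P$ or lies on a leg, and $1$ otherwise. At $V$, $V+3e$ and $P'$ it has
coefficient $1$. In all these cases $\dv h$ has the same coefficient, so the
point does not occur in $D$. What remains is one simple point at each ordinary
node and at each concave bend of $h$. These points are distinct.

The slope of $\psi$ at infinity is $d$ on the $d$ rays of direction $e_3$ and
$0$ on the other rays. So $D$ has degree $d^2$, and $\psi-f$ is eventually
constant on every ray. Finally, $\dv(f|_C)$ is the stable self-intersection.
\end{proof}

\section{Universality of the Lifting Problem}\label{universality}

Along an edge of weight one parallel to $e_i$, a local or residual polynomial is
a term times $z_i+a$. We call $a$ the \emph{value} of the edge. The following
two rules are checked by direct computation.
\begin{enumerate}
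\item[(R1)] At a trivalent vertex, the three values have product $1$.
\item[(R2)] At a node, define the ratio of a branch parallel to $e_i$ as its
value on the side $e_i$ divided by its value on the side $-e_i$. The ratios of
the two branches have product $1$.
\end{enumerate}
Conversely, unit values that satisfy one of these rules come from a trinomial or
a quadrinomial, respectively. For example, the polynomial $1+bx+y+cxy$ has the
values $1$, $b/c$, $b$, $c$ in the directions $e_1$, $-e_1$, $e_2$, $-e_2$.

\begin{proposition}\label{necessary}
Let $\tf$ be a lift of $f$, and let $\tg$ be a polynomial of degree at most $d$
with $T(\tf\cap\tg)=D$. Then the wiring has a solution in $k$.
\end{proposition}

\begin{proof}
The function $\psi_{\tg}-\psi$ has divisor zero, so its slopes at infinity add
up to zero. These slopes are nonpositive, because $\deg\tg\le d$. Hence they all
vanish, and the function is constant by the maximum principle. Multiplying $\tg$
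by a power of $t$, we may assume that $\psi_{\tg}=\psi$. Subtracting a scalar
multiple of $\tf$, we may assume that $\tg=\sum_{n\in I}b_n\x^n$.

We claim that $\tg$ is now a lift of $g$. Take the points $w_n$ of
Lemma~\ref{witness}. If $n$ is the midpoint of the edge dual to a leg, let $w_n$
be a vertex of $C$ on that leg. In all cases $h(w_n)=0$. Let
$\lambda=\max_n(T(b_n)-g_n)$, attained at $n$. The largest term of $\tg$ at
$w_n$ has tropicalization $g(w_n)+\lambda$. Moreover, $\tf_{w_n}$ does not
divide $\tg_{w_n}$: either $\tg_{w_n}$ is a monomial, or its exponents are
collinear while $\tf_{w_n}$ is a trinomial. By Lemma~\ref{slopes}(c),
$\psi(w_n)=g(w_n)+\lambda$, so $\lambda=0$. If we had $T(b_n)<g_n$ for an
exponent $n$ that is not a midpoint, then $\psi(w_n)<g(w_n)$, which is false.
This proves the claim.

So $h$ is the defect of $\tg$. We now read off the residual values of $\tg$ on
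the edges of $C'$.

\emph{Ordinary nodes.} Here $h>0$, so the residual polynomial of $\tg$ is
divisible by a binomial. It is therefore a product of two binomials, and each
branch keeps its value through the node.

\emph{Corners.} At $V$ and at $V+3e$ we have $h>0$. So each of the two residual
polynomials is a binomial in $z_i$ times a trinomial. The two binomials give the
values of the wire before and after the leg. Both divide the quadratic
polynomial of the weight two edge. At a vertex of $C$ on the leg, $h$ vanishes
and has outgoing slope $2$. By Lemma~\ref{slopes}(d), the quadratic polynomial
has a double root. So it is $(z_i+a)^2$, up to a term. It follows that the wire
has the value $a$ on both sides of the leg. The trinomial at $V$ also has the
value $a$ in the direction of the leg. By (R1), the product of $a$ and the
values of the two sides of the hexagon at $V$ is $1$.

Thus a wire can change its value only where it crosses its partner. For a wire
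$W$ of direction $i$, let $u_W$ be its value on the side $e_i$ of $\mathcal B$
divided by its value on the side $-e_i$. The equations of the plain wires hold,
and those of the free pairs hold by (R2).

\emph{Triples.} Each side of a hexagon has a single value. It joins a corner
with outward direction in $\{e_1,e_2,e_3\}$ to a corner with outward direction
in $\{-e_1,-e_2,-e_3\}$. Multiply the relations at the three corners of the
first kind, and divide by the relations at the other three. As in Menelaus'
theorem, the sides cancel, and we get $u_{W_1}u_{W_2}u_{W_3}=1$.

\emph{Sum pairs.} Rescaling $x$ and $y$ does not change the ratios. So we may
assume that $\tf_P=1+x+y$ and $\tg_P=1+bx+b'y+cxy$, up to terms. On the line
$\tf_P=0$ we have
\[\tg_P=(1-b')+(b-b'-c)x-cx^2.\]
The defect vanishes at $P$ and has slope $2$ along $E_1$. Hence $\tg_P$ has a
double zero at $x=0$, that is, $b'=1$ and $b=1+c$. Beyond $P'$ the defect is
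positive on $E_2$, so $L$ has there the same value as $E_2$, namely $1$.
Therefore $u_M=c/b$ and $u_L=1/c$. This gives $u_M(1+u_L)=1$.
\end{proof}

\begin{proposition}\label{sufficient}
If the wiring has a solution in $k$, then there are lifts $\tf$, $\tg$ of $f$,
$g$ with $\psi_{\tg}=\psi$.
\end{proposition}

\begin{proof}
There is a solution that is algebraic over the prime field. In equal
characteristic, it lifts to a solution in $\K$. In mixed characteristic, we lift
it to roots of unity of order prime to $p$, which generate an extension of $\Q$
unramified at $p$. In both cases we obtain elements $u_W$ of valuation zero that
satisfy all the multiplicative equations exactly, and such that
$v(u_M(1+u_L)-1)\ge1$ for every sum pair.

\emph{The lift $\tg$.} We assign values in $\K$ to the edges of $C'$, constant
through the ordinary nodes. A wire of direction $i$ gets the value $1$ on the
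side $e_i$ and $1/u_W$ on the side $-e_i$. If a leg lies on a part of a wire
with value $a$, we give it the value $a(1+t^\eps)$. The equation of a triple
says that the two alternate products of the six leg values of its hexagon agree.
So the six sides can be given values that satisfy (R1) at all corners. For a sum
pair, put $c=1/u_L$ and $b=c/u_M$, so that $v(b-1-c)\ge1$. We use the local
polynomials
\[1+bx+y+cxy\ \text{ at }P,\qquad (1+x)+y(1+bx)\ \text{ at }P'.\]
They agree with the values of $M$ and $L$, and they give values to the copy of
$[Q^-,Q^+]$. The remaining pieces start in pairs at the points $V+3e$, at the
ends of these copies and at the cut points. We choose their values successively
so that (R1) holds.

At the two ends of a leg, take as local polynomial the product of the binomial
of the wire and the trinomial given by (R1). At the other vertices, take the
polynomial given by (R1) or (R2). Adjacent local polynomials agree on their
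common edge, up to a term with unit coefficient. Since $d'\Delta$ is simply
connected, they come from a lift of $g'$. Adding the terms $t^{-g_n}\x^n$ of
higher degree, we obtain $\tg$.

\emph{The lift $\tf$.} The blocks are disjoint, so we can prescribe their
coefficients independently. If the marked edge of a node or corner lies on a
branch or wire with value $a$, we give it the value $a(1+t^{2\eps})$. At each
point $P$ we take the local polynomial $a_0+a_1x+y$, with $a_0=1+t^{3\eps}$ and
$a_1=1+t^\eps$. The other coefficients are $t^{-f_n}$.

\emph{The defect.} As $\tg$ has degree at most $d$ and no term $y^d$, it is not
divisible by $\tf$. Outside the marked edges, $\tg_w$ is a monomial for all but
finitely many $w\in C$. So the defect vanishes there.

Let $w$ be a break point, and consider the point of a marked edge at distance
$s\le4\eps$ from $w$. By the choice of $\eps$, replacing $\tf$ and $\tg$ by
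their local polynomials at $w$ causes only errors of valuation greater than
$4\eps$, relative to the largest term. Since $h\le3\eps$, we may compute with
the local polynomials and Lemma~\ref{slopes}(a).

Suppose first that $w\ne P$. Let $\alpha$ be the value of $\tf$ on the marked
edge. On the curve, $z_i+\alpha$ is zero if $w$ is interior to the edge, and it
is a term of valuation $s$ if $w$ is an end. So a factor $z_i+a'$ of the local
polynomial of $\tg$ contributes $v(a'-\alpha)$ to the defect in the first case,
and $\min\{v(a'-\alpha),s\}$ in the second. The number $v(a'-\alpha)$ is $2\eps$
for the branch or wire at a node or corner, and $\eps$ for a leg. It is $3\eps$
at the far end of $E_1$, and $\eps$ at the far end of $E_2$. The transversal
binomial at an ordinary node contributes nothing. The trinomial at an end of a
leg contributes $\min\{\eps,s\}$ on the side of the leg, and nothing on the
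other side. At $P'$ we have $x=-a_0/a_1$, so $v(1+x)=\eps$. Also $v(1+bx)=0$,
because $b-1$ has the same residue as $c$. So the defect is $\min\{\eps,s\}$
beyond $P'$ and zero before it.

Now let $w=P$. Along $E_2$ the defect is zero, again because $v(1+bx)=0$. Along
$E_1$ we have $v(x)=s$. Substituting $y=-a_0-a_1x$ in the local polynomial of
$\tg$, we get
\[(1-a_0)+(b-a_1-ca_0)\,x-ca_1x^2.\]
Its coefficients have valuations $3\eps$, $\eps$ and $0$. So the defect is
$\min\{3\eps,\eps+s,2s\}$.

We have shown that the defect equals $h$ within distance $4\eps$ of every break
point. Between two consecutive break points, $g$ is affine and $\psi_{\tg}$ is
convex, so the defect is concave. It has slope zero at distances between $3\eps$
and $4\eps$ from either break point. Hence it is constant in between, as is $h$.
\end{proof}

We can now state the main result of this part.

\begin{theorem}\label{universal}
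Let $S$ be a finite system of polynomial equations with integer coefficients.
One can construct in polynomial time a smooth tropical plane curve $C$ of some
degree $d$, and a divisor $D$ of $d^2$ distinct rational points of $C$, linearly
equivalent to the stable self-intersection, with the following properties.
\begin{enumerate}
\item[(i)] For every field $\K$ as in Section~\ref{notions}, the divisor $D$ is
liftable for $(C,C)$ if and only if $S$ has a solution in $k$.
\item[(ii)] For every infinite field $k_0$, the divisor $D$ is liftable by
polynomials with coefficients in the Puiseux field $k_0\{\!\{t\}\!\}$ if and
only if $S$ has a solution in $k_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the wiring of Lemma~\ref{normal} and the pair $(C,D)$ of
Lemma~\ref{reduced}. If $D$ is liftable, then $S$ is solvable by
Proposition~\ref{necessary}. Conversely, take $\tf$ and $\tg$ from
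Proposition~\ref{sufficient}. As in \cite[Section 3]{LS20}, the polynomial
$\tf+t^N\tg$ is a lift of $f$ for large $N$. Its intersection with $\tf$
projects onto $D$. This proves (i).

For (ii), note that the solution found in Proposition~\ref{necessary} consists
of monomials in the leading coefficients of the $b_n$. If the two lifts are
defined over $k_0\{\!\{t\}\!\}$, these lie in $k_0$. Conversely, if the
construction of Proposition~\ref{sufficient} starts from a solution in $k_0$, it
uses only field operations and rational powers of $t$.

Each generic choice in Section~\ref{encoding} has to avoid polynomially many
hyperplanes. So the figure can be drawn with integer parameters of polynomial
magnitude, and $d$ is polynomially bounded in the size of $S$. The perturbation,
the $c_i$, the $N_j$ and $\eps$ can be taken of polynomial bit size.
\end{proof}

A tropical curve in $\R^3$ is \emph{realizable} over $\K$ if it is the
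tropicalization, with weights, of a closed curve in $(\K^*)^3$. The curves in
the next theorem are smooth in the strongest sense. They are trivalent, all
their weights are $1$, and at each vertex two of the primitive edge vectors are
part of a basis of $\Z^3$.

\begin{theorem}\label{space}
From any system $S$ as above, one can construct in polynomial time a smooth
tropical curve in $\R^3$ that is realizable over $\K$ if and only if $S$ has a
solution in $k$.
\end{theorem}

\begin{proof}
Let $\widehat C$ be the graph of $\psi$ over $C$, with a ray of direction
$(0,0,-1)$ attached over each point of $D$. It is balanced and smooth by
Lemma~\ref{reduced}. If $S$ is solvable, take $\tf$ and $\tg$ from
Proposition~\ref{sufficient}. Then the curve $\{\tf=0,\ z=\tg\}$ realizes
$\widehat C$.

Conversely, let $Z$ realize $\widehat C$. Since $\widehat C$ contains no
vertical line, the projection to $(\K^*)^2$ contracts no component of $Z$.
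Tropicalization commutes with the push-forward of cycles, by the
Sturmfels--Tevelev formula \cite{BPR16}. Hence $Z$ maps birationally onto a
curve $X$ defined by a lift $\tf$ of $f$. As $C$ is smooth, the closure
$\overline X\subset\mathbb P^2$ is smooth and transversal to the coordinate
lines.

The third coordinate $z$ is a rational function on $X$. It has no poles on $X$,
because $\widehat C$ has no ray of direction $(0,0,1)$. The graph of $\psi_z$
lies in $\widehat C$, so $\psi_z=\psi$. The slopes of $\psi$ at infinity show
that the poles of $z$ on $\overline X$ lie on the line at infinity and have
order $d$. Thus $z$ is a section of $\mathcal O_{\overline X}(d)$, and so it is
the restriction of a polynomial of degree at most $d$. By
Proposition~\ref{necessary}, $S$ is solvable.
\end{proof}

\section{Some Remarks}\label{remarks}

Particular choices of $S$ give the following consequence.

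\begin{corollary}
Consider the lifting problem for the self-intersection of a smooth tropical
plane curve, or the realizability problem for smooth tropical curves in $\R^3$.
For every $\K$, the problem is NP-hard. The set of residue characteristics in
which an instance has a positive answer can be any finite set of primes, or the
complement of any finite set of primes.
\end{corollary}

\begin{proof}
Boolean satisfiability can be written as a polynomial system over any field. For
the second statement, use the equations $m=0$ and $mX=1$, where $m$ is a product
of primes.
\end{proof}

\begin{remark}
By Theorem~\ref{universal}(ii), lifting an intersection to curves over the real
Puiseux series is at least as hard as the existential theory of the reals. An
algorithm for the same problem over $\Q\{\!\{t\}\!\}$ would decide whether a
variety has a rational point.
\end{remark}

\begin{remark}
Theorem~\ref{criterion} does not require the curves to be smooth away from the
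overlaps, and the method also applies when $\tf$ is fixed. Suppose that the
edges dual to $\Sigma$ in the subdivision of $g$ are distinct and form a forest.
By Lemma~\ref{onto}, the $\rho_\sigma$ can then be chosen freely by varying
$\tg$ alone, so every vector of depths occurs. Sukenaga \cite{Suk23} proved this
under an additional hypothesis, either a bound on the depths or an ordering
condition on the forest. Neither hypothesis is needed.
\end{remark}

\begin{remark}
The only vertices that $C$ shares with the auxiliary curve $C'$ are the points
$P$, one for each addition. They are the only source of equations that are not
binomial, in agreement with Theorem~\ref{criterion}. Our construction uses
curves of unbounded genus, and it ends with two equal tropical curves. We do not
know whether the lifting problem remains universal for smooth curves of bounded
genus, or for smooth curves that have common vertices but meet only in disjoint
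segments and points.
\end{remark}

\end{document}
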